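# Exact bosonization of the noncommutative bi-fundamental fermion, S-duality and the mass term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bosonize the noncommutative (NC) bi-fundamental massive Thirring model non-perturbatively. The model is regularized on the fuzzy sphere, for the group $U(p)\times U(q)$ and two independent couplings, and the dualities become identities between finite-dimensional integrals. The massless model equals a product of two unitary matrix models. In the Moyal limit their actions become $\lambda$-deformed NC Wess-Zumino-Novikov-Witten (WZNW) actions of levels $q$ and $p$. Each factor has an exact S-duality, which inverts $\lambda$ and shifts the level. We prove that the mass term bosonizes to a potential if and only if one of the two Thirring couplings is infinite, in which case it is a cosine. The two-field potential proposed in hep-th/0504140 is therefore excluded in this regularization. We identify instead a fermionic model which is exactly dual to the regularized NC sine-Gordon model of Lechtenfeld et al. Finally, we compute the two-point function of the WZNW field in closed form and find the dimension $p/(p+q)$.

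## 1 Introduction

Field theories on noncommutative (NC) spaces describe D-branes in a background $B$-field [2]. In two dimensions they also allow one to ask which exact dualities survive a Moyal deformation. The standard example is Coleman's equivalence [3] between the massive Thirring model, with interaction $-\frac12\lambda_{MT}\,j^\mu j_\mu$, and the sine-Gordon model, with potential $\cos\beta\phi$. Their couplings satisfy

$$\frac{4\pi}{\beta^2}=1+\frac{\lambda_{MT}}{\pi}.\tag{1.1}$$

On the Moyal plane even a $U(1)$ fermion requires non-abelian bosonization [4]. Moreno and Schaposnik [5] expressed its determinant through the NC WZNW action. Nunez, Olsen and Schiappa [6] added a mass and obtained a cosine potential. Blas [1] considered a bi-fundamental fermion, which has two currents differing in the order of the $\star$-product:

$$\mathcal L=i\bar\psi\gamma^\mu\partial_\mu\psi+m\bar\psi\star\psi-\frac{\lambda_{bf}}4\left(j^{(1)}\star j^{(1)}+j^{(2)}\star j^{(2)}\right).\tag{1.2}$$

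He proposed that (1.2) is equivalent to two WZNW models with current-current terms and the two-field potential of the NC sine-Gordon model of Lechtenfeld et al. [7], with $32\pi/\beta^2=1+\lambda_{bf}/8\pi$.

These derivations are formal. They use the Haar measure of an infinite-dimensional group, and they fix the mass term by global axial symmetry alone. Later work treats the classical correspondence or twisted statistics [8], and the quantum NC WZNW model has been studied in perturbation theory [9]. We know of no non-perturbative derivation.

Here we give one, in a gauge invariant and rotation invariant regularization. It proves the massless part of the proposal of [1] in a stronger form, valid for $U(p)\times U(q)$ and to all orders in two independent couplings. It also decides exactly when the mass term is a potential, and it yields an exact correlator of the bosonic theory.

The Dirac operator we use is of the type introduced in [10]; fuzzy Schwinger determinants were studied in [11]. Our main tool is an integration formula of Kawamoto and Smit [12] from lattice QCD.

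Section 2 treats the free fermion. Subsection 3.1 adds the Thirring interactions and proves the S-duality, subsection 3.2 deals with the mass term, and subsection 3.3 computes its dimension. Section 4 discusses the scope of the results. Throughout, $C$ denotes a non-zero constant independent of the sources and masses.

## 2 The bi-fundamental fermion and exact NC bosonization

Let $\mathcal H_N$ be the space of $N$ quanta of two oscillators $a_1,a_2$, and fix $N\ge2$. Put
$$V_1=\mathcal H_{N-1}\otimes\mathbb C^p,\qquad V_2=\mathcal H_N\otimes\mathbb C^p.$$
The two light-cone components of a $U(p)$ gauge field are described by matrices $X_\alpha:V_1\to V_2$ and $Y_\alpha:V_2\to V_1$, with $\alpha=1,2$. We write $X\cdot Y=\mathrm{Tr}\,X_\alpha Y_\alpha$. Real fields have $Y=X^\dagger$, and the vacuum is $X^0_\alpha=a_\alpha^\dagger$, $Y^0_\alpha=a_\alpha$. Primed symbols denote the same objects with $p$ and $q$ exchanged.

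The two chiralities of the fermion are Grassmann matrices $\psi:V_2'\to V_1$ and $\eta:V_1'\to V_2$. Each has $n=pqN(N+1)$ entries. The chiral Dirac operators are

$$D\psi=\epsilon^{\alpha\beta}X_\alpha\psi X'_\beta,\qquad \tilde D\eta=\epsilon^{\alpha\beta}Y_\alpha\eta Y'_\beta,\tag{2.1}$$

and the fermion integral is

$$K_M=\int d\bar\psi\,d\psi\,d\bar\eta\,d\eta\;\exp\left(-\mathrm{Tr}\left[\bar\eta D\psi-\bar\psi\tilde D\eta+\bar\psi M_1\psi+\bar\eta M_2\eta\right]\right).\tag{2.2}$$

For $M_1=M_2=m$ it equals $K_m=\det(m^2+\tilde DD)$.

Consider the vacuum operator $D_0$, which is trivial in the colour indices. Under $SU(2)$, its domain and its target each contain the spins $l+\frac12$, $0\le l<N$, exactly once. The highest weight vectors $F_l$ and $B_l$ have equal norms, and

$$F_l=(a_1^\dagger)^la_2^{l+1},\qquad B_l=(a_1^\dagger)^{l+1}a_2^l,\qquad D_0F_l=(l+1)B_l.\tag{2.3}$$

This is the Dirac spectrum of the sphere, truncated at $N$, without doublers.

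To reach the Moyal plane, label states by the number of $a_1$ quanta. Then $X^0_1=a^\dagger$ and $X_2^0=\sqrt{N-a^\dagger a}$, where $a$ is a single oscillator. The usual dictionary is

$$[a,\,\cdot\,]=\sqrt{2\theta}\,\partial_{\bar z},\qquad[\,\cdot\,,a^\dagger]=\sqrt{2\theta}\,\partial_z,\qquad2\pi\theta\,\mathrm{Tr}=\int d^2x\,\mathrm{tr}.\tag{2.4}$$

By the *Moyal limit* we mean $N\to\infty$ with the fields differing from their vacuum values in a fixed finite block. For $X_1=a^\dagger+s$ and $X_1'=a^\dagger+s'$,

$$N^{-1/2}D\psi\to[a^\dagger,\psi]+s\psi-\psi s',\tag{2.5}$$

which is the bi-fundamental covariant derivative. The sphere has radius $R=\sqrt{\theta N/2}$, the momentum cutoff is $\Lambda=N/R$, and the physical mass is $m/R$.

We first compute the determinant. For $U=(U_1,U_2)\in GL(V_1)\times GL(V_2)$ define

$$\rho(U)X=U_2XU_1,\qquad\chi(U)=(\det U_1)^{N+1}(\det U_2)^N.\tag{2.6}$$

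Unitary $U$ are the gauge transformations. The orbit of $X^0$ under the complex group is open. To see this, represent $a_\alpha^\dagger$ as multiplication by $z_\alpha$ on homogeneous polynomials, and suppose that $\xi z_\alpha=z_\alpha\zeta$ for linear maps $\xi$ on $V_2$ and $\zeta$ on $V_1$. Then $z_1\zeta(z_2w)=z_2\zeta(z_1w)$ for every $w$ of degree $N-2$. Iterating gives
$$z_1^{N-1}\zeta(z_2^{N-1}v)=z_2^{N-1}\zeta(z_1^{N-1}v),\qquad v\in\mathbb C^p.$$
Divisibility shows that $\zeta(z_1^{N-1}v)=z_1^{N-1}cv$ for a colour matrix $c$, and the recursion gives $\zeta=1\otimes c$. The stabilizer is therefore $GL(p)$. The orbit has dimension $p^2(N^2+(N+1)^2-1)=2p^2N(N+1)$, which is that of the whole space.

Let $f(X)=\det D(X,X'^0)/\det D_0$, computed with $q=1$, and let $\bar f(Y)=\overline{f(Y^\dagger)}$. The polynomial $f$ is a determinantal semi-invariant in the sense of [13]. It satisfies $f(\rho(U)X)=\chi(U)f(X)$. For general $q$, (2.1) shows that $\det D$ is multiplied by $\chi^q\chi'^{\,p}$. Since the orbits are dense,

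$$\det D=\det D_0\;f(X)^q\,f'(X')^p\tag{2.7}$$

for all fields. Thus the massless determinant has no mixed term, planar or not.

Since $a_\alpha^\dagger a_\alpha=N$ on $V_2$ and $a_\alpha a^\dagger_\alpha=N+1$ on $V_1$, variation along the orbit gives

$$\delta\log f=\delta X\cdot Y^0\qquad\text{at }X=X^0.\tag{2.8}$$

A gauge invariant counterterm cancels this tadpole, and we define the generating functional by

$$Z_M=K_M\,e^{-qX\cdot Y-pX'\cdot Y'}.\tag{2.9}$$

We now introduce the bosons. For a $\nu\times L$ Grassmann matrix $\psi$ and an entire function $\Theta$, the formula of [12] reads

$$\int d\bar\psi\,d\psi\;\Theta(\psi\bar\psi)=C\int_{U(\nu)}dU\,(\det U)^{-L}\,\Theta(U).\tag{2.10}$$

It suffices to check it for $\Theta(Q)=e^{\mathrm{Tr}MQ}$, when the left side is $(\det M)^L$. By Haar invariance and analyticity, the right side is also proportional to $(\det M)^L$. It is non-zero because $\det^L$ occurs in a tensor power of the defining representation. Only the part of $\Theta$ of degree $\nu L$ contributes, so $U$ may be rescaled at the cost of changing $C$.

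Set $Y'=X'^\dagger$ and average (2.2) over $X'$ with the weight $e^{-pX'\cdot X'^\dagger}$. The exponent is linear in $X'$ and in $X'^\dagger$. With $Q_1=\psi\bar\psi$ and $Q_2=\eta\bar\eta$, the Gaussian integral turns it into

$$p^{-1}\,\mathrm{Tr}\,Q_2X_\alpha Q_1Y_\alpha+\mathrm{Tr}M_1Q_1+\mathrm{Tr}M_2Q_2.\tag{2.11}$$

Apply (2.10) to $\psi$, with $L=q(N+1)$, and to $\eta$, with $L=qN$. Replacing $Q_i$ by $\sqrt{pq}\,U_i$ we obtain

$$\langle K_M\rangle_{X'}=C\int dU\,\chi(U)^{-q}\exp\left(q\,\rho(U)X\cdot Y+\sqrt{pq}\,(\mathrm{Tr}M_1U_1+\mathrm{Tr}M_2U_2)\right).\tag{2.12}$$

Here and below, $dU$ is the Haar measure of $U(V_1)\times U(V_2)$. At $M=0$, (2.7) and (2.12) give

$$\left[f(X)\bar f(Y)\right]^q=C\int dU\,\chi(U)^{-q}\,e^{q\rho(U)X\cdot Y}.\tag{2.13}$$

The same holds in the primed sector. Define

$$W_N[U;X,Y]=(1-\rho(U))X\cdot Y+\log\chi(U).\tag{2.14}$$

Then, for arbitrary sources in both sectors,

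$$Z_0=C\int dU\,e^{-qW_N[U;X,Y]}\int dU'\,e^{-pW_N[U';X',Y']}.\tag{2.15}$$

It remains to identify $W_N$. At vacuum sources,
$$\mathrm{Re}\,W_N=\tfrac12\sum_\alpha\|U_2X^0_\alpha-X^0_\alpha U_1^{-1}\|^2.$$
Since $X_2^0\simeq\sqrt N$, the difference $U_2-U_1^{-1}$ is a field of cutoff mass. The light field is $g=U_2=U_1^{-1}$.

Take $g-1$ in a finite block. Then $\chi=1/\det g$, and the $\alpha=2$ term of (2.14) is
$$\tfrac12\sum_{j,j'}\mathrm{tr}\left(g_{jj'}(g^{-1})_{j'j}\right)\left(\sqrt{N-j}-\sqrt{N-j'}\right)^2=O(1/N).$$
Therefore

$$W_N\to W[g]=\mathrm{Tr}\left(a^\dagger a-ga^\dagger g^{-1}a\right)-\log\det g.\tag{2.16}$$

This is the Euclidean version of the operator form of the NC WZNW action found in [14]. Indeed $W[1]=0$, and

$$\delta W=\mathrm{Tr}\,g^{-1}\delta g\,\big[g^{-1}[a,g],a^\dagger\big]=\frac1\pi\int d^2x\,\mathrm{tr}\;g^{-1}\star\delta g\star\partial_z\left(g^{-1}\star\partial_{\bar z}g\right),\tag{2.17}$$

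which is the variation at level one. In (2.14) the sources couple to $ga^\dagger g^{-1}-a^\dagger=\sqrt{2\theta}\,\partial_zg\star g^{-1}$ and to $g^{-1}ag-a=\sqrt{2\theta}\,g^{-1}\star\partial_{\bar z}g$. These are the bosonized currents of [1,5,6].

The generating functional itself also has the expected limit. Parametrize the sources as $X=uX^0u^{-1}$ and $Y=\tilde u^{-1}Y^0\tilde u$, where $u,\tilde u$ are invertible and equal to $1$ outside a finite block, and likewise in the primed sector. By (2.7) and (2.16),

$$Z_0/Z_0^{\rm vac}\to\exp\left(qW[\tilde uu]+pW[\tilde u'u']\right).\tag{2.18}$$

For $p=q=1$ this is the determinant used in [1].

## 3 The regularized bi-fundamental massive Thirring model

As in [5], we introduce the interactions through auxiliary vector fields. For $0\le\lambda,\lambda'\le1$ put $\kappa=\lambda^{-1}-1$ and

$$\mathcal Z_M(\lambda,\lambda')=\int dA\,dA'\,e^{-q\kappa A\cdot A^\dagger-p\kappa'A'\cdot A'^\dagger}\,Z_M(S+A,\tilde S+A^\dagger;\,S'+A',\tilde S'+A'^\dagger).\tag{3.1}$$

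The sources are now $S,\tilde S,S',\tilde S'$. At $\lambda=0$ we set $A=0$.

By (2.5), the component $A_1$ is the vector field on the plane. The couplings of $A_2$, and those bilinear in $A$ and $A'$, are suppressed by $N^{-1/2}$. From (2.4), $\mathrm{Tr}A_1A_1^\dagger=\frac1{4\pi}\int\mathrm{tr}A_\mu A_\mu$. Hence (3.1) regularizes the model with interactions $-\frac G2\,j\star j-\frac{G'}2\,j'\star j'$, where

$$G=\frac{2\pi\lambda}{q(1-\lambda)},\qquad G'=\frac{2\pi\lambda'}{p(1-\lambda')}.\tag{3.2}$$

The model (1.2) is the case $p=q=1$, $G=G'=\lambda_{bf}/2$. At $\lambda'=1$ the coupling $G'$ is infinite and the primed group is gauged.

### 3.1 The current-current interactions and S-duality

Take $M=0$ and $\lambda,\lambda'<1$, and insert (2.15) in (3.1). The $A$ integral is Gaussian with quadratic form $q(\kappa+1-\rho)=q\lambda^{-1}(1-\lambda\rho)$. It converges absolutely because $\rho=\rho(U)$ is unitary. It produces the action

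$$I_\lambda[U]=q\log\chi+q(1-\lambda)\,\frac{1-\rho}{1-\lambda\rho}\,S\cdot\tilde S+\log\det(1-\lambda\rho).\tag{3.3}$$

We have therefore proved that

$$\boxed{\;\mathcal Z_0(\lambda,\lambda')=C\int dU\,e^{-I_\lambda[U]}\int dU'\,e^{-I'_{\lambda'}[U']}\;}\tag{3.4}$$

In particular, all connected correlators that mix the two currents vanish, at any couplings.

At vacuum sources put $\mathcal J=(\rho-1)X^0$. The first two terms of (3.3) then equal $qW_N+q\lambda\,(\rho^{-1}-\lambda)^{-1}\mathcal J\cdot\mathcal J^\dagger$. In the Moyal limit $\mathcal J_2=O(N^{-1/2})$, so they tend to

$$qW[g]-\frac{q\lambda}\pi\int d^2x\,\mathrm{tr}\;(\partial_{\bar z}g\,g^{-1})\,(\mathrm{Ad}_g^{-1}-\lambda)^{-1}(\partial_zg\,g^{-1}),\tag{3.5}$$

with $\star$-products understood. This is the NC version of the $\lambda$-model [15]. The last term of (3.3) is its exact measure factor. The single current-current term of [1] corresponds to the first order in $\lambda$.

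For $g=e_\star^{i\beta\phi}$, the field $\phi$ is canonically normalized in (3.5) when

$$\frac{4\pi}{\beta^2}=q\,\frac{1+\lambda}{1-\lambda}=q\left(1+\frac{qG}\pi\right).\tag{3.6}$$

For $p=q=1$ each sector thus obeys (1.1), with no rescaling of the coupling.

There is also an exact duality acting on $\lambda$ and the level. For $k>0$ define
$$\Phi_k(X,Y)=\frac{\int d\Xi\,|f(\Xi)|^{2k}\,e^{-\Xi\cdot\Xi^\dagger+\Xi\cdot Y+X\cdot\Xi^\dagger}}{\int d\Xi\,|f(\Xi)|^{2k}\,e^{-\Xi\cdot\Xi^\dagger}}.$$
Phase rotations of $\Xi$ give $\Phi_k(cX,Y)=\Phi_k(X,cY)$. Put $\Sigma=\sqrt q\,S$ and $\tilde\Sigma=\sqrt q\,\tilde S$, and use (2.7) in (3.1). After a shift and rescaling of $A$, the unprimed factor of (3.4), normalized to one at $\Sigma=\tilde\Sigma=0$, is the value at $k=q$ of

$$\mathcal G_k(\lambda;\Sigma,\tilde\Sigma)=e^{-(1-\lambda)\Sigma\cdot\tilde\Sigma/\lambda}\;\Phi_k\Big(\Sigma,\frac{(1-\lambda)^2}\lambda\tilde\Sigma\Big).\tag{3.7}$$

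This formula continues it to all $\lambda\ne0$.

To continue in $k$ we use Sato's functional equation [16]: the Fourier transform of $|f|^{2k}$ is a meromorphic multiple of $|f|^{-2k-4p}$. We recall the argument in our case.

The stabilizer $GL(p)$ is reductive, so the open orbit is affine [17] and its complement is a hypersurface. Each component of the complement is the zero set of a semi-invariant. Its character is trivial on $GL(p)$, hence is a power of $\chi$. The complement is therefore $\{f=0\}$.

Covariance gives $\bar f(\partial)f^{k+1}=b(k)f^k$ for a polynomial $b$, with $b(0)>0$. This continues $|f|^{2k}$ meromorphically as a tempered distribution. Since $\det\rho=\chi^{2p}$, covariance also shows that its Fourier transform is $c(k)|f|^{-2k-4p}$ on the open orbit.

For $k$ in a small disc, the difference of the two distributions has bounded order and is supported on $f=0$. It is therefore annihilated by some $|f|^{2r}$. Multiplication by $|f|^{2r}$ is, up to a constant, the Fourier transform of $[\bar f(\partial)f(\bar\partial)]^r$, which maps $|f|^{2k}$ to a multiple of $|f|^{2k-2r}$. The functional equation thus holds on the whole space at $k-r$, and for all $k$ by continuation.

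Now take the Fourier kernel $e^{\Xi\cdot Z^\dagger-Z\cdot\Xi^\dagger}$. It maps the Gaussian in the numerator of $\Phi_k(X,Y)$ to $e^{X\cdot Y}$ times the Gaussian of $(X,-Y)$. Parseval's identity gives

$$\Phi_k(X,Y)=e^{X\cdot Y}\,\Phi_{-k-2p}(X,-Y),\tag{3.8}$$

where the constant is fixed at $X=Y=0$. The combination $(1-\lambda)^2/\lambda$ is invariant under $\lambda\to1/\lambda$. Inserting (3.8) in (3.7), the exponential prefactors match, and

$$\boxed{\;\mathcal G_k(\lambda;\Sigma,\tilde\Sigma)=\mathcal G_{-k-2p}(1/\lambda;\Sigma,-\tilde\Sigma)\;}\tag{3.9}$$

as meromorphic functions of $k$. This is the NC counterpart of Kutasov's duality [18], which on ordinary space is derived by formal changes of variables. Here it holds for all current correlators at every $N$, with no contact term.

### 3.2 The mass term and exact bosonization

Let first $\lambda'=1$ and $\lambda<1$. The primed sources can be shifted away, and the $A'$ integral in (3.1) is precisely the average (2.12). The $A$ integral is the same as before. For arbitrary matrix masses we obtain

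$$\boxed{\;\mathcal Z_M(\lambda,1)=C\int dU\,\exp\left(-I_\lambda[U]+\sqrt{pq}\,(\mathrm{Tr}M_1U_1+\mathrm{Tr}M_2U_2)\right)\;}\tag{3.10}$$

So $\psi\bar\psi\to\sqrt{pq}\,U_1$ and $\eta\bar\eta\to\sqrt{pq}\,U_2$ in all correlators. For $M_i=m$ and $U=(g^{-1},g)$, the potential is, up to a constant,

$$-\sqrt{pq}\;\frac mR\,\frac\Lambda{4\pi}\int d^2x\,\mathrm{tr}\,(g+g^{-1}-2).\tag{3.11}$$

This is the NC cosine, with its coefficient determined. That gauging one factor leaves the WZNW model of the other is familiar from ordinary QCD$_2$ [19].

The same rule produces a fermionic dual of the model of [7]. Take two fermions, labelled $\pm$, each with $p=q=1$, $\lambda=0$, $\lambda'=1$ and $M=0$. Add to the exponent the four-fermion term
$$\frac hN\,\mathrm{Tr}\left(Q_2^-a_\alpha^\dagger Q_1^+a_\alpha+Q_2^+a_\alpha^\dagger Q_1^-a_\alpha\right).$$
By (2.10), each $Q_i^\pm$ is replaced exactly by $U_i^\pm$. Up to a constant, the Moyal limit of the bosonic action is

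$$W[g_+]+W[g_-]-h\,\mathrm{Tr}\left(g_+^{-1}g_-+g_-^{-1}g_+-2\right),\tag{3.12}$$

which is the Euclidean action of Lechtenfeld et al.

We turn to finite couplings, $\lambda,\lambda'<1$, which include the model (1.2). The potential of [1] already meets a difficulty on the plane. The massive fermion conserves both currents, while that potential is not invariant under a local conjugation of one field alone.

We now show that no other potential works. For $m\neq0$ there is **no** integrable function $\mathcal V$, local or not, such that

$$\mathcal Z_m(\lambda,\lambda')=\int dU\,dU'\;\mathcal V(U,U')\,e^{-I_\lambda[U]-I'_{\lambda'}[U']}\tag{3.13}$$

for all sources.

Suppose that there is one. For real sources, both sides of (3.13) are obtained from their values at $\lambda=\lambda'=0$ by the same Gaussian convolution, up to constants. This convolution is injective on bounded functions. By analyticity we then have

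$$K_m=C\int dU\,dU'\;\mathcal V\,\chi^{-q}\chi'^{-p}\,e^{q\rho(U)X\cdot Y+p\rho(U')X'\cdot Y'}.\tag{3.14}$$

Regard both sides as kernels of operators on polynomials in $(X,X')$, with the Gaussian scalar product of weight $e^{-qX\cdot X^\dagger-pX'\cdot X'^\dagger}$. The exponential is the kernel of the gauge transformation $(U,U')$, so the right side belongs to the group algebra. The left side is gauge invariant, so it commutes with the group. By Schur's lemma, $K_m$ acts as a scalar on each isotypic component.

On polynomials of degree $n-1$ in each of $X$ and $X'$, the kernel is
$$m^2\,\mathrm{Tr}(\mathrm{adj}\,D\;\mathrm{adj}\,\tilde D),$$
where adj denotes the adjugate matrix. It is non-zero. Its range lies in the span of the $n^2$ entries of $\mathrm{adj}\,D$, which form an irreducible representation $\Pi$ of dimension $n^2$. The scalar on the $\Pi$-component is thus non-zero, and that component can contain only one copy of $\Pi$.

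However, for each of the four pairs $(\alpha,\beta)$, the entries of
$$\frac{\partial f^q}{\partial X_\alpha}\otimes\frac{\partial f'^{\,p}}{\partial X'_\beta}$$
span a copy of $\Pi$. The four copies are independent, because by (2.8) their vacuum values are $pq\,a_\alpha\otimes a_\beta$. This contradiction proves the claim.

Together with (3.10) and its primed version, this shows that *the mass term is a potential if and only if one of the two groups is gauged.*

### 3.3 The dimension of the bosonized mass term

We compute the two-point function of the field in (3.11) at $\lambda=0$. Let $\langle\,\cdot\,\rangle$ be the average with weight $e^{-qW_N}$ at vacuum sources. For $F:\mathcal H_N\to\mathcal H_{N-1}$, taken trivial in colour, define
$$PF=\langle U_1FU_2\rangle.$$

For $X=\rho(u)X^0$ put $\hat F(X)=\chi(u)^qu_1^{-1}Fu_2^{-1}$. By Haar invariance, the unnormalized correlator with sources $(X,Y^0)$ is proportional to $\chi(u)^qu_1^{-1}(PF)u_2^{-1}$. Taking $u$ in the stabilizer shows that $PF$ is trivial in colour, so this expression is $\widehat{PF}(X)$.

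By $SU(2)$ invariance, $P$ is a number $P_l$ on spin $l+\frac12$. Differentiating (2.13) and using (2.8) gives $P_0=1$.

Let $e$ run over the matrix units of $\mathrm{Hom}(V_1,V_2)$, and let $\partial_{\alpha,e}$ be the derivative at $X^0$ in the direction $\delta X_\alpha=e$. Define
$$\mathcal E_{\alpha\beta}F=\sum_ee^\dagger a_\beta^\dagger\,\partial_{\alpha,e}\hat F.$$
Differentiation under the integral gives
$$\mathcal E_{\alpha\beta}PF=q\,\langle U_1a_\alpha U_2a_\beta^\dagger U_1FU_2\rangle.$$
The weight is complex conjugated by $U\to U^\dagger$. Hence $P$ is Hermitian, and the adjoint of the last operator is obtained by exchanging $\alpha$ and $\beta$. This gives a finite-$N$ analogue of the Knizhnik-Zamolodchikov equation [20]:

$$\mathcal E_{12}P=(\mathcal E_{21}P)^\dagger.\tag{3.15}$$

To evaluate $\mathcal E$, write the colourless propagator as $D_0^{-1}B=\sum_sF_sB\tilde F_s$. We need the crossing relation

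$$\sum_sF_s\,\mathrm{Tr}(\tilde F_sB)=-D_0^{-1}B.\tag{3.16}$$

Call the left side $\mathcal CB$. The equation $D_0D_0^{-1}=1$ is equivalent to
$$\epsilon^{\alpha\beta}a_\alpha^\dagger\,\mathcal C(a_\beta^\dagger T)=(\mathrm{Tr}\,T)\,1\qquad\text{for all }T\in\mathrm{End}\,\mathcal H_{N-1},$$
so this condition determines $\mathcal C$. By $SU(2)$ covariance, it suffices to test $\mathcal C=-D_0^{-1}$ on $T_l=(a_1^\dagger a_2)^l$.

For $l=0$ we have $D_0^{-1}a_\beta^\dagger=\epsilon^{\beta\delta}a_\delta$, and both sides equal $N$. For $l\ge1$,
$$D_0^{-1}(a_1^\dagger T_l)=\frac{(a_1^\dagger)^la_2^{l+1}}{l+1},\qquad D_0^{-1}(a_2^\dagger T_l)=\frac{a_2^\dagger(a_1^\dagger)^{l-1}a_2^{l+1}}{l+1},$$
and both sides vanish. This proves (3.16). The bilinear form $\mathrm{Tr}(\tilde FD_0F)$ is antisymmetric, so we also have $\sum_s\tilde F_s\mathrm{Tr}(F_sB)=D_0^{-1}B$.

By (2.8), the derivative of $\chi^q$ contributes $q\,a_\alpha a_\beta^\dagger F$ to $\mathcal E_{\alpha\beta}F$. Call the remainder $\mathcal KF$. For a single primed colour,
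$$D(X,X'^0)^{-1}B=\sum_su_1^{-1}F_su_2^{-1}\,B\,\tilde F_s.$$
The identity $\delta D^{-1}=-D^{-1}\delta D\,D^{-1}$ then gives
$$\sum_s\partial_{\alpha,e}(u_1^{-1}F_su_2^{-1})\otimes\tilde F_s=-\epsilon^{\alpha\gamma}\sum_{s,t}F_seF_t\otimes\tilde F_ta_\gamma^\dagger\tilde F_s.$$
Multiply the first factor on the left by $e^\dagger a_\beta^\dagger$ and sum over $e$. Since $\sum_ee^\dagger a_\beta^\dagger F_se=p\,\mathrm{Tr}(a_\beta^\dagger F_s)$, we get
$$\sum_s\mathcal KF_s\otimes\tilde F_s=-p\,\epsilon^{\alpha\gamma}\epsilon^{\beta\delta}\sum_tF_t\otimes\tilde F_ta_\gamma^\dagger a_\delta.$$
Trace the second factor against $B$ and use (3.16). With $J_+=a_1^\dagger a_2=J_-^\dagger$ acting by left multiplication, the result is

$$\mathcal E_{21}=qJ_++pD_0^{-1}J_+D_0,\qquad\mathcal E_{12}=qJ_-+pD_0^{-1}J_-D_0.\tag{3.17}$$

Now $J_+F_l=F_{l+1}$ and $J_+B_l=B_{l+1}$. By (2.3), the matrix element of (3.15) between $F_l$ and $F_{l+1}$ is
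$$\Big(q+p\,\frac{l+2}{l+1}\Big)P_{l+1}=\Big(q+p\,\frac{l+1}{l+2}\Big)P_l.$$
Its solution with $P_0=1$ is

$$\boxed{\;P_l=\frac{\Gamma(1+\Delta)\,\Gamma(l+2-\Delta)}{(l+1)\,\Gamma(2-\Delta)\,\Gamma(l+1+\Delta)},\qquad\Delta=\frac p{p+q}\;}\tag{3.18}$$

for $0\le l<N$. It does not depend on $N$, and for $p=q$ it is simply $1/(l+1)$.

On the Moyal plane, moving $g$ through a plane wave translates it by $\theta$ times the momentum. The mode $l$ has momentum $(l+1)/R$, so $P_l$ measures $\langle g^{-1}g\rangle$ at the separation $r=2(l+1)/\Lambda$. As $N\to\infty$ at fixed $r$,
$$(\Lambda r/2)^{2\Delta}\,P_l\to\frac{\Gamma(1+\Delta)}{\Gamma(2-\Delta)}.$$

The cosine therefore has dimension $\Delta$. This agrees with the planar limit of the commutative value [20] for $U(pN)$ at level $qN$. For $p=q=1$ it is $\frac12$, whereas the commutative formula $\beta^2/4\pi$ with (3.6) would give $1$. The two sectors have $\Delta+\Delta'=1$, the dimension of the free fermion bilinear.

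## 4 Conclusions and discussions

We have obtained NC bosonization as a set of exact identities, in which the WZNW field is a fermion bilinear and the logarithmic part of the Wess-Zumino term is the weight in (2.10). The massless bi-fundamental Thirring model splits into two $\lambda$-models (3.4), each with the S-duality (3.9).

For the massive model the picture differs from that of [1]. At finite couplings no potential represents the mass term. When one group is gauged, the potential is a cosine (3.10), whose dimension at $\lambda=0$ follows from (3.18). The model of Lechtenfeld et al. is dual to two gauged fermions with a quartic coupling.

The dualities hold at every finite $N$. We have taken $N\to\infty$ in the actions, in the free generating functional (2.18) and in the two-point function. We have not constructed this limit for the interacting measure. That would require renormalizing the couplings, which run already at one loop in a related NC Thirring model [21]. For the same reason (3.6) should be read as a relation between bare couplings. The impossibility of (3.13) is proved for the present regularization and for potentials independent of the sources.

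It would be interesting to extend (3.15) to four-point functions and to $\lambda\ne0$. This could give the exact flow of the couplings and a route to the continuum limit of (3.10).
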